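\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\rms}[1]{\lVert#1\rVert_{\mathbb E}}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\tO}{\widetilde{\mathcal O}}
\newcommand{\sgd}{\textsc{Sgd}\xspace}
\newcommand{\rr}{\textsc{RandomShuffle}\xspace}
\newcommand{\so}{\textsc{SingleShuffle}\xspace}
\numberwithin{equation}{section}

\title{Shuffling Once Beats Reshuffling:\\
A $1/T^2$ Rate for SGD after Polylogarithmically Many Epochs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A basic question about stochastic gradient descent on a sum of $n$ functions is how small its error can be after $T$ iterations. Under strong convexity and second-order smoothness, reshuffling the functions in every epoch gives the rate $\tO(1/T^2+n^2/T^3)$, and shuffling them only once gives $\tO(n/T^2)$. Both rates are tight for constant step sizes. We show that the dependence on $n$ can be removed. With a single shuffle and a geometrically decaying step size, the last iterate has mean squared error $\tO(1/T^2)$, in every dimension, as soon as $T\ge 10\max\{n,\kappa\}\log^2T$, where $\kappa$ is the condition number. This disproves a conjecture of Safran and Shamir on variable step sizes. We also prove four lower bounds that allow variable step sizes. No data order beats $1/T^2$, even if it is chosen with full knowledge of the problem. No schedule removes the term $n^2/T^3$ from reshuffling. Any polynomial improvement on $1/T$ takes $\Omega(\log n)$ epochs. Finally, without second-order smoothness, no order beats $n/T^2$ in high dimension.
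\end{abstract}

\section{Introduction}
We study the minimization of a smooth, strongly convex finite sum
\begin{equation}\label{eq:F}
F(x)=\frac1n\sum_{i=1}^nf_i(x),\qquad x\in\R^d,
\end{equation}
by gradient steps on one component at a time. If the components are drawn independently (\sgd), the mean squared error after $T$ iterations is of order $1/T$~\cite{rakhlin}. Implementations usually make $K=T/n$ passes, or epochs, over the components instead. They either draw a new order for each epoch (\rr) or draw one order and keep it (\so). Bottou~\cite{bottou} observed rates close to $1/T^2$ for sampling without replacement.

The guarantees for these methods fall short of $1/T^2$ by powers of $n$. HaoChen and Sra~\cite{hs} proved the rate $\tO(1/T^2+n^3/T^3)$ for \rr. They asked how far the dependence on $n$ can be reduced, and whether the number of epochs has to grow with the condition number. The rate is now known to be $\widetilde\Theta(1/T^2+n^2/T^3)$ for constant step sizes~\cite{ss20,li}, which reaches $1/T^2$ only after $n$ epochs. For \so it is $\widetilde\Theta(n/T^2)$, which never does~\cite{ss20,ays,mkr}. Moreover, with a constant step size neither method improves on \sgd in the worst case until $K$ exceeds the condition number. Safran and Shamir~\cite{ss21}, who proved this, conjectured that variable step sizes do not overcome their lower bounds.

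Since $n$ is large and $K$ is small in most applications, the following question remains:
\begin{center}
\emph{Can plain stochastic gradient steps reach the rate $1/T^2$, free of $n$, within a few epochs?}
\end{center}
We show that they can, and that the method which does so is \so.

\begin{table}[ht]
\centering\small
\caption{Rates under strong convexity and Lipschitz Hessians. Problem constants and logarithms are omitted, except in the last entry.}
\begin{tabular}{lll}
\toprule
Algorithm & Rate & Epochs until the rate is $1/T^2$\\
\midrule
\sgd~\cite{rakhlin} & $1/T$ & never\\
\so, constant step~\cite{ays,mkr} & $n/T^2$ & never\\
\rr~\cite{hs} & $1/T^2+n^3/T^3$ & $n^2$\\
\rr~\cite{li} & $1/T^2+n^2/T^3$ & $n$\\
\textsc{FlipFlop}, quadratics only~\cite{rlp} & $1/T^2+n^4/T^5$ & $n^{1/3}$\\
\so, geometric decay (Theorem~\ref{thm:main}) & $1/T^2$ & $\log^2T$\\
\bottomrule
\end{tabular}
\end{table}

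\subsection{Summary of results}
All results concern the last iterate and step sizes in $[0,1/L]$, where $L$ is the smoothness constant.
\begin{itemize}
\item In the setting of~\cite{hs}, \so with geometric decay has the rate $\tO(1/T^2)$ after $10\max\{1,\kappa/n\}\log^2T$ epochs (Theorem~\ref{thm:main}).
\item With more epochs, the components may be nonconvex and the error is $\tO(L^2G^2/(\mu^4T^2))$ (Theorem~\ref{thm:noncvx}). Up to logarithms, this is optimal in every parameter, among all orders and all step sizes (Theorem~\ref{thm:universal}).
\item \rr has worst-case error $\Omega(n^2/T^3)$ under every schedule (Theorem~\ref{thm:rr}). Shuffling once is therefore better by a factor that can be nearly $n$.
\item Every order and schedule needs $\Omega(\log n)$ epochs to improve polynomially on $1/T$ (Theorem~\ref{thm:epochs}).
\item Without Lipschitz Hessians, and in high dimension, no order or schedule improves on the better of \sgd and \rr by more than logarithmic factors (Theorem~\ref{thm:rough}).
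\end{itemize}

\subsection{Related work}
G\"urb\"uzbalaban, Ozdaglar and Parrilo~\cite{gop} analyzed \rr asymptotically for fixed $n$, and HaoChen and Sra~\cite{hs} gave the first finite-epoch improvement over \sgd. For quadratics, the rate $1/T^2+n^2/T^3$ was obtained in~\cite{ss20,rgp,ays}. Li~\cite{li} recently proved it assuming only that the Hessian of $F$ is Lipschitz, and this is the upper bound closest to ours. Without second-order smoothness, the constant-step rate is $n/T^2$~\cite{njn,rgp,mkr,cly}. Liu~\cite{liu} showed that \rr dominates \sgd for smooth convex sums after any number of epochs. Yun, Sra and Jadbabaie~\cite{ysj} proposed a matrix inequality under which \so would beat \rr, and Peng~\cite{peng} refuted it. Our separation concerns the gradient noise and uses no such inequality.

Another line of work designs the order. \textsc{FlipFlop}~\cite{rlp} reverses every second epoch. \textsc{GraB}~\cite{grab} balances observed gradients and attains $\tO(H^2/T^2)$, where the herding constant $H$ depends on the dimension. Lower bounds for arbitrary permutations with a constant step size appear in~\cite{rlp,cly}; the strongest has order $1/T^2$. Cha, Lee and Yun~\cite{cly} ask whether some choice of permutations attains this order with no dependence on the dimension. Theorem~\ref{thm:rough} answers no for their function class. Theorem~\ref{thm:main} shows that the answer changes once the Hessians are Lipschitz and the step size may decay.

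Several of our ingredients are borrowed. Geometric schedules are standard, and were analyzed for independent sampling in~\cite{ge,lzo}. The periodicity of the noise in \so is used by Domingo-Enrich~\cite{de} to approximate stationary variances. We adapt the transposition coupling of Nagaraj, Jain and Netrapalli~\cite{njn}, and the comparison with an auxiliary trajectory from Mishchenko, Khaled and Richt\'arik~\cite{mkr}. The new mechanism is the interaction of periodic noise with geometric decay. It is a discrete relative of the exponential accuracy of the trapezoidal rule~\cite{tw}.

\section{Background and problem setup}\label{sec:setup}
Let $n\ge2$. Unless stated otherwise, $F$ is $\mu$-strongly convex with minimizer $x^*$, and every $f_i$ satisfies
\[
\norm{\nabla f_i(x)-\nabla f_i(y)}\le L\norm{x-y},\qquad
\norm{\nabla^2f_i(x)-\nabla^2f_i(y)}\le L_H\norm{x-y}.
\]
Given the starting point $x_0$, let $G>0$ be any number with
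\[
G\ge\max_i\norm{\nabla f_i(x^*)},\qquad G\ge L\norm{x_0-x^*}.
\]
We call such functions, together with $x_0$, an \emph{instance}. We do not assume that the iterates stay bounded. The two condition numbers are $\kappa=L/\mu$ and $\kappa_H=L_HG/\mu^2$.

Norms are Euclidean or spectral, and $\rms X=(\E\norm X^2)^{1/2}$. The letters $c,C$ in bounds and the symbol $\lesssim$ refer to positive universal constants. Logarithms are natural, and $\tO$ hides logarithmic factors.

\subsection{The algorithms under study}
An \emph{admissible run} is any sequence of the form
\begin{equation}\label{eq:run}
x_t=x_{t-1}-\gamma_t\nabla f_{i_t}(x_{t-1}),\qquad i_t\in[n],\quad 0\le\gamma_t\le1/L,\quad 1\le t\le T=nK.
\end{equation}
\rr takes the indices of each epoch from an independent uniform permutation. \so draws one uniform permutation $\sigma$, extends it to the integers with period $n$, and takes $i_t=\sigma(t)$. We run \so with the schedule
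\begin{equation}\label{eq:schedule}
\gamma_t=\gamma\,T^{-t/T},\qquad \gamma=\frac{10\log^2T}{\mu T}.
\end{equation}
It depends only on $\mu$ and $T$. The step size decreases at every iteration, including those inside an epoch.

\section{Convergence analysis of \so}

\subsection{Convex components}
Our main result is the following.

\begin{theorem}\label{thm:main}
Suppose that every $f_i$ is convex and that $T\ge10\max\{n,\kappa\}\log^2T$. Then \so with the schedule~\eqref{eq:schedule} satisfies
\[
\E\norm{x_T-x^*}^2\le C\,(\kappa^3+\kappa_H^2)\,\frac{G^2\log^7T}{\mu^2T^2}.
\]
\end{theorem}

Neither $n$ nor $d$ appears in the bound. Section~\ref{sec:sketch} outlines the proof, and Appendix~\ref{app:main} gives it in full. Solving for $T$ gives the sample complexity.

\begin{corollary}
For convex components and fixed $\mu,L,L_H,G$, \so reaches $\E\norm{x_T-x^*}^2\le\epsilon$ with $\tO(n+\epsilon^{-1/2})$ gradient evaluations.
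\end{corollary}

The corresponding bounds for \rr contain the additional term $n\epsilon^{-1/3}$ in~\cite{hs} and $n^{2/3}\epsilon^{-1/3}$ in~\cite{li}.

\subsection{Nonconvex components}
If the number of epochs may grow with the condition numbers, convexity of the components is unnecessary and the constant improves.

\begin{theorem}\label{thm:noncvx}
Let the $f_i$ be possibly nonconvex, and suppose that $K\ge50(\kappa^2+\kappa_H)\log^2T$. Then \so with the schedule~\eqref{eq:schedule} satisfies
\[
\E\norm{x_T-x^*}^2\le C\,\frac{L^2G^2\log^4T}{\mu^4T^2}.
\]
\end{theorem}

The proof is in Appendix~\ref{app:noncvx}.

\section{Understanding the limits of stochastic gradient steps}
We now show that the rate, the number of epochs and the smoothness assumption cannot be improved substantially, and that reshuffling cannot replace the single shuffle. Theorems~\ref{thm:universal}, \ref{thm:epochs} and~\ref{thm:rough} hold for \emph{every} admissible run on one fixed problem. They therefore cover greedy and adaptive rules, and even rules that know $x^*$. Throughout, $\mu,G>0$ are arbitrary. The proofs are in Appendices~\ref{app:universal}--\ref{app:rough}.

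\subsection{No order beats $1/T^2$}
\begin{theorem}\label{thm:universal}
Let $n$ be even and $\kappa\ge10/3$. There is a quadratic instance in $\R^2$ on which every admissible run satisfies
\[
\norm{x_T-x^*}\ge\frac{LG}{120\,\mu^2(T+\kappa^2)}.
\]
For $\kappa=10/3$, its components are convex.
\end{theorem}

Thus Theorem~\ref{thm:main} is optimal in $T$ up to logarithms. Theorem~\ref{thm:noncvx} is optimal in all parameters up to the factor $\log^4T$.

\subsection{Reshuffling cannot remove $n$}
\begin{theorem}\label{thm:rr}
Let $n\ge12$ be even. There is a quadratic instance in $\R^2$, with convex components and $\kappa=2$, on which \rr with any deterministic step sizes in $[0,1/L]$ satisfies
\[
\E\norm{x_T-x^*}^2\ge c\,\frac{G^2n^2}{\mu^2T^3}.
\]
\end{theorem}

For constant step sizes, a bound of this order is due to Safran and Shamir~\cite{ss20}. Like the one-epoch example in~\cite{hs}, our instance plays different curvatures against each other.

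\subsection{Logarithmically many epochs are needed}
\begin{theorem}\label{thm:epochs}
Let $1\le K\le c\log n$. There is a quadratic instance, with convex components and $\kappa=4K+3$, on which every admissible run of length $T=nK$ satisfies
\[
\norm{x_T-x^*}^2\ge e^{-CK}\frac{G^2}{\mu^2n}.
\]
\end{theorem}

In particular, for fixed $\delta>0$, a guarantee of the form $\mathrm{poly}(\kappa)\,G^2/(\mu^2T^{1+\delta})$ requires $K=\Omega(\log n)$.

\subsection{Second-order smoothness is needed}
Here we drop the Hessian assumption, and we start at the distance $G/\mu$ that is customary in lower bounds.

\begin{theorem}\label{thm:rough}
Let $n$ be even, $\kappa\ge3$ and $K\ge1$. There are $\mu$-strongly convex, $L$-smooth functions $f_i$ on $\R^{n+1}$ with $\norm{\nabla f_i-\nabla F}=G$ everywhere, and a point $x_0$ with $\norm{x_0-x^*}=G/\mu$, such that every admissible run of length $T=nK$ satisfies
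\[
\norm{x_T-x^*}^2\ge c\,\frac{G^2}{\mu^2}\min\Bigl\{\frac1T,\ \frac{\kappa n}{T^2}\Bigr\}.
\]
\end{theorem}

For $T\ge C\kappa\log T$, \sgd attains the first term of the minimum~\cite{nsw} and \rr attains the second~\cite[Theorem~1]{mkr}, both up to logarithms. On this class, random sampling is therefore minimax optimal up to logarithms among all ways of running~\eqref{eq:run}.

\section{Proof sketch of Theorem~\ref{thm:main}}\label{sec:sketch}
The usual analysis bounds the error made in each epoch and adds up these bounds. Under \so that cannot give our rate, because the gain comes from cancellation between different epochs. We instead isolate the linear part of the noise and follow it over the whole run.

Translate so that $x^*=0$. Put
\[
g_i=\nabla f_i(0),\qquad A=\nabla^2F(0),\qquad B_i=\nabla^2f_i(0)-A,\qquad \tau=\sum_{t=1}^T\gamma_t .
\]
Then $\sum_ig_i=0$ and $\sum_iB_i=0$. Define the linear process
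\[
y_0=0,\qquad y_t=(I-\gamma_tA)y_{t-1}-\gamma_tg_{\sigma(t)} .
\]
In Lemmas~\ref{lem:linear}, \ref{lem:moments} and~\ref{lem:forget}, the schedule is~\eqref{eq:schedule} and $T\ge10\max\{n,\kappa\}\log^2T$.

\begin{lemma}\label{lem:linear}
(a) For $0\le t\le T$ we have $y_t=\sum_{j=1}^nW_{t,j}\,g_{\sigma(j)}$, with deterministic matrices satisfying $\norm{W_{t,j}}\le2\gamma$.

(b) For every permutation $\sigma$, we have $\norm{y_T}\le\gamma G$.
\end{lemma}

Part (a) suggests the size $\sqrt n\,\gamma G$, which corresponds to the rate $n/T^2$. Part (b) removes the factor $\sqrt n$ at the final time. To see why, take $d=1$. The weight of iteration $s$ in $y_T$ is roughly $\gamma_s\exp(-A\gamma_sT/\log T)$. This is a smooth bump that is about $K/\log T$ epochs wide, and changing $A$ only translates and rescales it. Each component samples the bump along an arithmetic progression with gap $n$. All these progressions have almost the same sum, so the $g_i$ cancel. Reshuffling destroys the progressions.

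The differences between the Hessians contribute a product of two centered sums. A single random permutation is enough to make this product small.

\begin{lemma}\label{lem:moments}
For $t\le T$ we have $\E\norm{y_t}^4\lesssim n^2\gamma^4G^4$. If $\mathcal I$ is a fixed set of iterations within an epoch, and the step sizes of that epoch sum to $h$, then
\[
\Bigl\lVert\sum_{s\in\mathcal I}\gamma_sB_{\sigma(s)}y_{s-1}\Bigr\rVert_{\E}\lesssim hL\gamma G .
\]
\end{lemma}

The next lemma transfers these estimates from $y$ to the true run started at $x^*$. It needs only $\gamma_t\le1/L$, and not $\gamma_t\le1/(nL)$.

\begin{lemma}\label{lem:perturb}
Let the $\phi_t$ be convex and $L$-smooth, and let $0\le\gamma_t\le1/L$. Suppose that $u_0=v_0$, $R_0=0$ and
\[
u_t=u_{t-1}-\gamma_t\nabla\phi_t(u_{t-1}),\qquad
v_t=v_{t-1}-\gamma_t\nabla\phi_t(v_{t-1})+R_t-R_{t-1}+\rho_t .
\]
Then $\norm{v_t-u_t}\le\norm{R_t}+\bigl(L\sum_{s\le t}\gamma_s\norm{R_{s-1}}^2\bigr)^{1/2}+\sum_{s\le t}\norm{\rho_s}$.
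\end{lemma}

It remains to show that the starting point is forgotten. A single step need not contract, and there is no fresh randomness after the first epoch. However, exchanging two entries of $\sigma$ barely moves the run, because the two resulting perturbations in each epoch nearly cancel. The current index is therefore almost independent of the current iterate, and strong convexity of $F$ can be used.

\begin{lemma}\label{lem:forget}
Let the $f_i$ be convex. Let $x$ and $x'$ be runs of \so with the same $\sigma$ and deterministic starting points. Suppose that $\E\max_i\norm{\nabla f_i(z)}^2\le\Gamma^2$ for every iterate $z$ of either run. Then
\[
\E\norm{x_T-x_T'}^2\le T^{-2}\norm{x_0-x_0'}^2+C(L\tau)^3\gamma^2\Gamma^2 .
\]
\end{lemma}

Since $L\tau\le10\kappa\log T$ and $\gamma=\tO(1/(\mu T))$, these bounds combine to give the theorem.

\section{Discussion of results}

\paragraph{Comparison with \sgd.}
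Theorem~\ref{thm:main} improves on the bound $G^2/(\mu^2T)$ once $T\ge C(\kappa^3+\kappa_H^2)\log^7T$. This is a condition on the number of iterations. For large $n$ it already holds after $10\log^2T$ epochs.

\paragraph{Comparison with \rr.}
For fixed problem constants and $K\ge10\log^2T$, Theorems~\ref{thm:main} and~\ref{thm:rr} separate the two worst-case errors by a factor $n/K$, up to logarithms. After polylogarithmically many epochs, the errors are about $1/n^2$ and $1/n$. For $K\ge n$, both methods have the rate $1/T^2$.

\paragraph{Ill-conditioned problems.}
For \so with a constant step size, Safran and Shamir~\cite{ss21} prove the lower bound $c\,\frac{G_0^2}{\mu T}\min\{1,\kappa/K\}$ on $\E F(x_T)-F(x^*)$ for convex quadratics. Here $G_0$ bounds $\norm{\nabla F(x_0)}$ and the $\norm{\nabla f_i(x^*)}$. Theorem~\ref{thm:main} with $G=\kappa G_0$ gives the upper bound $\tO(\kappa^6G_0^2/(\mu T^2))$. For $\kappa=n^{1/10}$ and $K$ of order $\log^2n$, this is polynomially smaller, although $K\ll\kappa$. Their conjecture that variable step sizes do not help is therefore false.

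\paragraph{Limitations.}
We have not optimized constants or logarithms, and they are too large to predict the crossover in practice. We assume a Lipschitz Hessian for each component, as in~\cite{hs}, whereas~\cite{li} needs it only for $F$. Our optimality claims concern the last iterate of~\eqref{eq:run}. Methods that store gradients, such as \textsc{Saga}~\cite{saga}, converge linearly.

\section{Conclusion and open problems}
One shuffle and a geometric schedule give the rate $\tO(1/T^2)$ after polylogarithmically many epochs. No order or schedule has a better power of $T$, and reshuffling cannot match this rate with so few epochs.

Three questions remain. Is the true number of epochs closer to $\log n$ or to $\log^2n$? What is the sharp power of $\kappa$ in Theorem~\ref{thm:main}? Does the theorem hold when only the Hessian of $F$ is Lipschitz?

\appendix

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}
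We keep the notation of Section~\ref{sec:sketch}. Let $\ell=\log T$ and $\beta=\ell/T$, and write $\gamma_t=\gamma e^{-\beta t}$ for all $t\ge0$. The hypothesis says that $K\ge10\ell^2$ and $\gamma L\le1$. Since $n\ge2$, it forces $T>900$ and $\ell>6$.

Let $\tau_s=\sum_{s<t\le T}\gamma_t$. Summing $\gamma_{t-1}-\gamma_t=(e^\beta-1)\gamma_t$ gives $\gamma_s-\gamma_T=(e^\beta-1)\tau_s$. Hence
\begin{equation}\label{eq:basic}
8\ell\le\mu\tau\le10\ell,\qquad \gamma_s\le2\beta\tau_s+\gamma_T .
\end{equation}
Step sizes at most $n$ iterations apart differ by a factor of at most $e^{\ell/K}\le2$. In particular, $n\gamma\le2\tau$.

\subsection{Proof of Lemma~\ref{lem:linear}}
Call a scalar or vector sequence \emph{balanced} if it has period $n$ and sums to zero over a period. For a balanced $b$ and $m\ge1$, put $\theta=e^{-\beta m}$ and define $b'=\mathcal S_mb$ by
\[
b'_s=\sum_{k\ge0}\theta^kb_{s+k}=(1-\theta)\sum_{k\ge0}\theta^k(b_s+\dots+b_{s+k}).
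\]
Then $b'$ is balanced. By the second expression, $\norm{b'_s}$ is at most the largest norm of a sum of consecutive terms of $b$, and hence at most $n\max_k\norm{b_k}$. Also $\gamma_s^mb_s=\gamma_s^mb'_s-\gamma_{s+1}^mb'_{s+1}$.

Fix $t\le T$ and let $P_s=\prod_{s<u\le t}(I-\gamma_uA)$. Then $P_s-P_{s-1}=\gamma_sAP_s$ and $y_t=-\sum_{s=1}^t\gamma_sP_sg_{\sigma(s)}$. Summation by parts gives
\begin{equation}\label{eq:parts}
\sum_{s=1}^t\gamma_s^mP_sb_s=A\sum_{s=1}^t\gamma_s^{m+1}P_sb'_s+\gamma_1^mP_0b'_1-\gamma_{t+1}^mb'_{t+1}.
\end{equation}

(a) For $j\in[n]$, let $b_s=\mathbf 1[s\equiv j \bmod n]-1/n$ and $W_{t,j}=-\sum_{s=1}^t\gamma_sP_sb_s$. The representation of $y_t$ holds because $\sum_jg_{\sigma(j)}=0$. Sums of consecutive terms of $b$ lie in $[-1,1]$. On each eigenspace of $A$, the $P_s$ are nondecreasing scalars in $[0,1]$. There, \eqref{eq:parts} with $m=1$ bounds $|W_{t,j}|$ by
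\[
\gamma\sum_{s=1}^t(P_s-P_{s-1})+\gamma P_0+\gamma=2\gamma .
\]

(b) Take $t=T$ and $M=\lceil\ell\rceil$. Let $b^{(0)}_s=g_{\sigma(s)}$ and $b^{(m)}=\mathcal S_mb^{(m-1)}$, so that $\norm{b^{(m)}_s}\le n^mG$. Applying~\eqref{eq:parts} for $m=1,\dots,M$ gives
\begin{equation}\label{eq:iterated}
-y_T=A^M\sum_{s=1}^T\gamma_s^{M+1}P_sb_s^{(M)}
+\sum_{m=1}^MA^{m-1}\bigl(\gamma_1^mP_0b_1^{(m)}-\gamma_{T+1}^mb_{T+1}^{(m)}\bigr).
\end{equation}
We claim that
\begin{equation}\label{eq:decay}
\norm{(n\gamma_sA)^mP_s}\le e^{-m}e^{-\mu\tau_s/2}\qquad(0\le m\le M,\ 0\le s\le T).
\end{equation}
On an eigenspace with eigenvalue $\lambda\in[\mu,L]$, we have $0\le P_s\le e^{-\lambda\tau_s}$. This settles the case $m=0$. By~\eqref{eq:basic} and $\gamma_T=\gamma/T$, we have $n\lambda\gamma_s\le(2\ell\lambda\tau_s+1)/K$. For $m\ge1$, the inequality $ze^{-z/(2m)}\le m$ then gives
\[
n\lambda\gamma_s\,e^{-\lambda\tau_s/(2m)}\le\frac{2\ell M+1}{10\ell^2}\le\frac1e .
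\]
Raising this to the power $m$ proves~\eqref{eq:decay}.

Apply~\eqref{eq:decay} to the three parts of~\eqref{eq:iterated}, with $s=0$ and $s=T$ for the boundary terms. Since $e^{-M}\le1/T$ and $e^{-\mu\tau/2}\le T^{-4}$,
\[
\norm{y_T}\le\frac{\tau G}{T}+\frac{2n\gamma G}{T^4}+2n\gamma_TG
\le\gamma G\Bigl(\frac1\ell+\frac2{T^3}+\frac2K\Bigr)\le\gamma G .
\]
This proves the lemma. \qed

\subsection{Proof of Lemma~\ref{lem:moments}}
For each $j\in[n]^4$, let $\Psi_j:[n]^4\to[-\Lambda,\Lambda]$ be a function that sums to zero in each of its four arguments separately. We claim that
\begin{equation}\label{eq:chaos}
\Bigl|\E\sum_{j\in[n]^4}\Psi_j\bigl(\sigma(j_1),\dots,\sigma(j_4)\bigr)\Bigr|\lesssim n^2\Lambda .
\end{equation}
We may assume $n\ge6$. Let $s$ be the number of entries of $j$ that occur exactly once, and suppose that $j_1$, say, is one of them. Condition on the values of $\sigma$ at the $r\le3$ distinct positions $p$ among $j_2,j_3,j_4$. Then $\sigma(j_1)$ is uniform on the other $n-r$ values, so the zero-sum property gives
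\[
\E\Psi_j\bigl(\sigma(j_1),\sigma(j_2),\sigma(j_3),\sigma(j_4)\bigr)
=-\frac1{n-r}\sum_p\E\Psi_j\bigl(\sigma(p),\sigma(j_2),\sigma(j_3),\sigma(j_4)\bigr).
\]
Each tuple on the right has at least $s-2$ entries that occur once. We can therefore take this step $\lceil s/2\rceil$ times, with the function $\Psi_j$ held fixed, and the expectation is $\mathcal O(\Lambda n^{-s/2})$. There are $\mathcal O(n^{s+(4-s)/2})$ tuples with a given $s$. This proves~\eqref{eq:chaos}.

For the first assertion of the lemma, use Lemma~\ref{lem:linear}(a) and take
\[
\Psi_j(i)=\ip{W_{t,j_1}g_{i_1}}{W_{t,j_2}g_{i_2}}\,\ip{W_{t,j_3}g_{i_3}}{W_{t,j_4}g_{i_4}} .
\]
For the second, each position occurs at most once in $\mathcal I$, with step size at most $2h/n$. The sum thus equals $\sum_{j,k\in[n]}B_{\sigma(j)}V_{j,k}\,g_{\sigma(k)}$, with deterministic matrices satisfying $\norm{V_{j,k}}\le4h\gamma/n$. Take $\Psi_j(i)=\ip{B_{i_1}V_{j_1,j_2}g_{i_2}}{B_{i_3}V_{j_3,j_4}g_{i_4}}$ and use $\norm{B_i}\le2L$. \qed

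\subsection{Proof of Lemma~\ref{lem:perturb}}
Let $a_t=v_t-u_t-R_t$ and $d_t=\nabla\phi_t(v_{t-1})-\nabla\phi_t(u_{t-1})$, so that $a_t=a_{t-1}-\gamma_td_t+\rho_t$. The gradient of a convex $L$-smooth function is cocoercive, which here means $\ip{d_t}{a_{t-1}+R_{t-1}}\ge\norm{d_t}^2/L$. Hence
\[
\norm{a_{t-1}-\gamma_td_t}^2
\le\norm{a_{t-1}}^2-\frac{\gamma_t}L\norm{d_t}^2+2\gamma_t\ip{d_t}{R_{t-1}}
\le\norm{a_{t-1}}^2+\gamma_tL\norm{R_{t-1}}^2 .
\]
For $X,Y,Z\ge0$ we have $\sqrt{(X+Y)^2+Z^2}\le\sqrt{X^2+Z^2}+Y$. Induction on $t$ now gives $\norm{a_t}\le(L\sum_{s\le t}\gamma_s\norm{R_{s-1}}^2)^{1/2}+\sum_{s\le t}\norm{\rho_s}$. \qed

\subsection{Proof of Lemma~\ref{lem:forget}}
\emph{Stability under a transposition.}
Fix positions $1\le a<b\le n$. Let $u$ be either run, and let $\tilde u$ be the run from the same point with the permutation $\tilde\sigma=\sigma\circ(a\,b)$. Put $\Delta=\nabla f_{\sigma(b)}-\nabla f_{\sigma(a)}$. In each epoch, let $s<s'$ be the iterations at positions $a$ and $b$. Then $u$ follows the recursion of $\tilde u$, with the extra terms $\gamma_s\Delta(u_{s-1})$ at time $s$ and $-\gamma_{s'}\Delta(u_{s'-1})$ at time $s'$.

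This has the form required by Lemma~\ref{lem:perturb}, with
\[
R_t=\gamma_s\Delta(u_{s-1})\quad(s\le t<s'),\qquad
\rho_{s'}=\gamma_s\Delta(u_{s-1})-\gamma_{s'}\Delta(u_{s'-1}),
\]
and with all other $R_t$ and $\rho_t$ equal to zero. We have $\rms{R_t}\le2\gamma\Gamma$. Since $\Delta$ is $2L$-Lipschitz,
\[
\rms{\rho_{s'}}\le2(\gamma_s-\gamma_{s'})\Gamma+2\gamma L\Gamma\sum_{s\le t<s'}\gamma_t .
\]
These bounds sum over the epochs to at most $2\gamma\Gamma(1+L\tau)$. As $L\tau\ge1$, Lemma~\ref{lem:perturb} gives
\begin{equation}\label{eq:swap}
\rms{u_t-\tilde u_t}\le\varepsilon:=8L\tau\gamma\Gamma\qquad(t\le T).
\end{equation}

\emph{The midpoint gap.}
For a convex $L$-smooth $f$, let $J_f(z,z')=f(z)+f(z')-2f(\frac{z+z'}2)$. Convexity at $z$ and at $z'$ gives $2J_f(z,z')\le\ip{\nabla f(z)-\nabla f(z')}{z-z'}$. Strong convexity gives $J_F(z,z')\ge\frac\mu4\norm{z-z'}^2$. We also have
\begin{equation}\label{eq:jensen}
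J_f(w,w')\le2J_f(z,z')+L\norm{w-z}^2+L\norm{w'-z'}^2 .
\end{equation}
To see this, subtract from $f$ its tangent at $(z+z')/2$. This leaves $J_f$ unchanged, and makes $f\ge0$ and $J_f(z,z')=f(z)+f(z')$. A nonnegative $L$-smooth function satisfies $\norm{\nabla f}^2\le2Lf$, and hence $f(w)\le2f(z)+L\norm{w-z}^2$. Now use $J_f(w,w')\le f(w)+f(w')$.

\emph{Contraction.}
Let $\delta_t=x_t-x_t'$, and fix $t$. By cocoercivity and $\gamma_t\le1/L$,
\begin{equation}\label{eq:nonexp}
\norm{\delta_t}^2\le\norm{\delta_{t-1}}^2-2\gamma_tJ_{f_{\sigma(t)}}(x_{t-1},x'_{t-1}).
\end{equation}
Let $a\in[n]$ satisfy $a\equiv t \bmod n$. Draw $b$ uniformly from $[n]$, independently of $\sigma$, and let $\tilde x,\tilde x'$ be the runs with $\tilde\sigma=\sigma\circ(a\,b)$. Then $\tilde\sigma$ is uniform and independent of $b$. So $\sigma(t)=\tilde\sigma(b)$ is uniform and independent of $\tilde\sigma$, and
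\[
\E J_{f_{\sigma(t)}}(\tilde x_{t-1},\tilde x'_{t-1})=\E J_F(\tilde x_{t-1},\tilde x'_{t-1})\ge\frac\mu4\E\norm{\delta_{t-1}}^2 .
\]
Together with~\eqref{eq:swap}, \eqref{eq:jensen} and~\eqref{eq:nonexp}, this gives
\[
\E\norm{\delta_t}^2\le(1-\mu\gamma_t/4)\,\E\norm{\delta_{t-1}}^2+2\gamma_tL\varepsilon^2 .
\]
Therefore $\E\norm{\delta_T}^2\le e^{-\mu\tau/4}\norm{\delta_0}^2+8\kappa\varepsilon^2$. The lemma follows from $\mu\tau\ge8\ell$ and $\kappa\le L\tau$. \qed

\subsection{Completing the proof}
Let $x'$ be the run started at $x^*=0$, and put
\[
\mathcal E=(L\tau)^{3/2}\gamma G+\tau L_Hn\gamma^2G^2 .
\]
By Taylor's theorem, $\nabla f_i(y)=g_i+Ay+B_iy+r_i(y)$ with $\norm{r_i(y)}\le L_H\norm y^2/2$. So Lemma~\ref{lem:perturb} applies to $u=x'$ and $v=y$, with
\[
R_t=\sum_{s\le t}\gamma_sB_{\sigma(s)}y_{s-1},\qquad \rho_t=\gamma_t\,r_{\sigma(t)}(y_{t-1}).
\]
Lemma~\ref{lem:moments}, summed over the epochs, gives $\rms{R_t}\lesssim\tau L\gamma G$. It also gives $\rms{\rho_t}\lesssim\gamma_tL_Hn\gamma^2G^2$. Hence $\rms{x'_t-y_t}\lesssim\mathcal E$ for all $t\le T$, and Lemma~\ref{lem:linear}(b) yields $\rms{x'_T}\lesssim\mathcal E$.

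By~\eqref{eq:nonexp}, we have $\norm{x_t-x'_t}\le\norm{x_0}\le G/L$ for all $t$. If $\mathcal E\ge G/L$, it follows at once that $\rms{x_T}\lesssim\mathcal E$.

Suppose instead that $\mathcal E<G/L$. Then $nL^2\gamma^2\le2L^2\tau\gamma\le2L\mathcal E/G\le2$, so $\rms{y_t}\lesssim\sqrt n\,\gamma G\lesssim G/L$. Consequently $\rms{x_t}$ and $\rms{x'_t}$ are $\mathcal O(G/L)$ for all $t$. Since $\norm{\nabla f_i(z)}\le G+L\norm z$, Lemma~\ref{lem:forget} applies with $\Gamma\lesssim G$. As $G/(LT)\le\gamma G$, it again gives $\rms{x_T}\lesssim\mathcal E$.

Finally, $\mu n\gamma\le1$ and~\eqref{eq:basic} give $\mathcal E\lesssim(\kappa^{3/2}\ell^{3/2}+\kappa_H\ell)\gamma G$. Substituting $\gamma=10\ell^2/(\mu T)$ proves the theorem. \qed

\section{Proof of Theorem~\ref{thm:noncvx}}\label{app:noncvx}
We keep the notation of Appendix~\ref{app:main}. Lemmas~\ref{lem:linear} and~\ref{lem:moments} do not use convexity of the components. The hypothesis gives $n\gamma L\le1/5$ and $L_Hn\gamma G\le\mu/5$. The difference $e_t=x_t-y_t$ satisfies
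\[
e_t=e_{t-1}-\gamma_td_t-\gamma_t\xi_t,
\]
where
\[
d_t=\nabla f_{\sigma(t)}(y_{t-1}+e_{t-1})-\nabla f_{\sigma(t)}(y_{t-1}),\qquad
\xi_t=B_{\sigma(t)}y_{t-1}+r_{\sigma(t)}(y_{t-1}).
\]

Fix an epoch whose step sizes sum to $h\le n\gamma$. Let $e$ and $e^+$ be the values of $e_t$ at its start and end. By Lemma~\ref{lem:moments}, every partial sum of the $\gamma_t\xi_t$ in this epoch has $\rms{\cdot}$-norm at most $h\nu$, where $\nu$ does not depend on the epoch and
\[
\nu\lesssim L\gamma G+L_Hn\gamma^2G^2\lesssim L\gamma G .
\]
Let $m$ be the maximum of $\rms{e_t-e}$ over the epoch. Since $\norm{d_t}\le L\norm{e_{t-1}}$, we have $m\le hL(\rms e+m)+h\nu$. Hence $m\le2hL\rms e+2h\nu$.

We compare $d_t$ with $d_t^0=\nabla f_{\sigma(t)}(e)-g_{\sigma(t)}$. Lemma~\ref{lem:linear}(a) gives $\norm{y_{t-1}}\le2n\gamma G$, so the two Lipschitz conditions yield
\[
\norm{d_t-d_t^0}\le L\norm{e_{t-1}-e}+2L_Hn\gamma G\norm e .
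\]
Over the epoch we have $\sum_td_t^0=n\nabla F(e)$ and $|\gamma_t-h/n|\le2\ell h/(nK)$. Thus $\sum_t\gamma_td_t^0$ is within $2hL\ell\norm e/K$ of $h\nabla F(e)$. Also $\norm{e-h\nabla F(e)}\le(1-h\mu)\norm e$, because $h\le1/L$. Altogether,
\[
\rms{e^+}\le\Bigl[1-h\mu+h\Bigl(2hL^2+2L_Hn\gamma G+\frac{2L\ell}K\Bigr)\Bigr]\rms e+2h\nu .
\]
The inner bracket is at most $22(\kappa^2+\kappa_H)\ell^2\mu/K\le\mu/2$. Iterating over the epochs gives
\[
\rms{e_T}\le e^{-\mu\tau/2}\,G/L+4\nu/\mu\lesssim\kappa\gamma G .
\]
Adding $\norm{y_T}\le\gamma G$ proves the theorem. \qed

\section{Proof of Theorem~\ref{thm:universal}}\label{app:universal}
Let $\alpha=L-2\mu\ge4\mu/3$ and $b=G/\alpha$. Take $n/2$ copies of each of
\[
f_\pm(u,v)=\frac\mu2u^2+\mu v^2\pm\alpha u(b-v),
\]
and let $x_0=(G/L,0)$. Then $x^*=0$ and $\norm{\nabla f_\pm(0)}=G$. The Hessians have norm at most $2\mu+\alpha=L$. They are positive definite when $\alpha^2<2\mu^2$, which holds for $\kappa=10/3$.

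Let $Z=u^2-v^2+2bv$, and write $\nabla f_\pm=(p,q)$. Direct computation gives
\[
\ip{\nabla Z}{\nabla f_\pm}=2\mu(Z-v^2),\qquad
p^2-q^2=\mu^2u^2-4\mu^2v^2+\alpha^2(b^2-Z)\pm2\mu\alpha u(b+v).
\]
Moreover, $2|u(b+v)|\le u^2+(b+v)^2=Z+b^2+2v^2$. A step of size $\eta\in[0,1/L]$ therefore changes $Z$ to
\begin{align*}
Z^+&=Z-2\mu\eta(Z-v^2)+\eta^2(p^2-q^2)\\
&\ge\bigl[1-2\mu\eta-\eta^2\alpha(\alpha+\mu)\bigr]Z+\eta^2\alpha(\alpha-\mu)b^2+2\mu\eta(1-\eta L)v^2 .
\end{align*}
The last term is nonnegative, the square bracket is at least $1-\eta L\ge0$, and $\alpha(\alpha-\mu)b^2\ge G^2/4$. So if $Z\ge z$ with $0<z\le G^2/(8L^2)$, then
\[
Z^+\ge z-2\mu\eta z+\eta^2G^2/8\ge z-8\mu^2z^2/G^2 .
\]
Let $z_t=G^2/(16\mu^2(t+\kappa^2))$. Since $\frac1s-\frac1{2s^2}\ge\frac1{s+1}$ for $s\ge1$, induction gives $Z(x_t)\ge z_t$ for all $t$.

Now $z_T\le\norm{x_T}^2+2b\norm{x_T}$ and $z_T\le b^2$, so $\norm{x_T}\ge z_T/(3b)$. The theorem follows from $\alpha\ge2L/5$. \qed

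\section{Proof of Theorem~\ref{thm:rr}}\label{app:rr}
Choose signs $s_i\in\{\pm1\}$ with sum zero. Let $L=2\mu$, $x_0=(0,G/L)$ and
\[
f_i(u,v)=\frac\mu2u^2+\mu v^2-\frac{s_iG}{\sqrt2}(u+v).
\]
Put $a_t=\mu\gamma_t\le1/2$, and define
\[
p_t=\prod_{j>t}(1-a_j),\qquad q_t=\prod_{j>t}(1-2a_j),\qquad w_t=a_tp_t,\qquad w'_t=a_tq_t .
\]
Then $0\le w'_t\le w_t$. Telescoping gives $\sum_tw_t\le1$ and $\sum_tw'_t=(1-q_0)/2$. The last iterate is
\[
u_T=\frac G{\sqrt2\,\mu}\sum_tw_ts_{i_t},\qquad
v_T=\frac{q_0G}{2\mu}+\frac G{\sqrt2\,\mu}\sum_tw'_ts_{i_t}.
\]

Restrict $w$ and $w'$ to epoch $k$. Let $h_k,h'_k$ be their sums, let $\delta,\delta'\in\R^n$ be their deviations from their means, and put $\Delta_k=\norm\delta_1+\norm{\delta'}_1$. The contribution of this epoch to $\sum_tw_ts_{i_t}$ has mean zero and variance $\frac n{n-1}\norm\delta^2$, and likewise for $w'$. The epochs are independent, so
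\begin{equation}\label{eq:var}
\E\norm{x_T}^2\ge\frac{G^2}{4\mu^2}\Bigl(q_0^2+\frac1n\sum_k\Delta_k^2\Bigr).
\end{equation}

We claim that $(h'_k)^3\le12h_k\Delta_k$. If some $w'_t$ in the epoch exceeds $h'_k/6$, then $\Delta_k\ge h'_k/6-h'_k/n\ge h'_k/12$. The claim then follows from $h'_k\le h_k\le1$.

Otherwise, consider the bilinear form $\Omega(w,w')=\sum_{s<t}(w_sw'_t-w'_sw_t)$ on the epoch. It is bounded by the product of the $\ell_1$ norms, and it vanishes when both arguments are constant. Thus $\Omega(w,w')\le h'_k\norm\delta_1+h_k\norm{\delta'}_1\le h_k\Delta_k$. On the other hand, $r_t=q_t/p_t$ satisfies $r_t-r_{t-1}=r_ta_t/(1-a_t)\ge w'_t$. Hence
\[
\Omega(w,w')=\sum_{s<t}w_sw_t(r_t-r_s)\ge\sum_{s<j<t}w'_sw'_jw'_t
\ge\frac16\cdot h'_k\cdot\frac{5h'_k}6\cdot\frac{4h'_k}6\ge\frac{(h'_k)^3}{12}.
\]
This proves the claim.

By H\"older's inequality,
\[
\frac{1-q_0}2=\sum_kh'_k\le12^{1/3}\Bigl(\sum_kh_k\Bigr)^{1/3}\Bigl(\sum_k\Delta_k^2\Bigr)^{1/6}K^{1/2}.
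\]
So either $q_0\ge1/2$ or $\sum_k\Delta_k^2\ge cK^{-3}$. In both cases~\eqref{eq:var} is at least $cG^2/(\mu^2nK^3)$, as required. \qed

\section{Proof of Theorem~\ref{thm:epochs}}\label{app:epochs}
Let $N=2K+1$, $J=2N+1$ and $L=J\mu$. For $x\in\R^{n\times J}$, define
\[
f_i(x)=\frac\mu2\sum_{k,j}j\,x_{kj}^2-\frac G{\sqrt J}\sum_jx_{ij},\qquad x_0=0 .
\]
Then $x^*_{ij}=G/(\sqrt J\mu nj)$ and $\norm{\nabla f_i(x^*)}\le G$. Also $L^2\norm{x^*}^2\le2JG^2/n\le G^2$ if $c$ is small enough.

Put $a_t=\mu\gamma_t\le1/J$, $p_t(j)=\prod_{s>t}(1-ja_s)$, $p_t=p_t(1)$ and $m_{ij}=n\sum_{t:\,i_t=i}a_tp_t(j)$. Then
\[
\norm{x_T-x^*}^2=\frac{G^2\theta^2}{J\mu^2n},\qquad\text{where}\quad
\theta^2=\frac1n\sum_{i,j}\Bigl(m_{ij}-\frac1j\Bigr)^2 .
\]
It suffices to prove $\theta\ge e^{-CK}$, so assume $\theta\le1$.

We first show that $p_t(j)$ is close to $p_t^j$. Since $p_t$ is nondecreasing in $t$,
\[
p_t^2\sum_{s>t}a_s^2\le\sum_s(a_sp_s)^2\le\frac1{n^2}\sum_im_{i1}^2\le\frac4n .
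\]
For $0\le a\le1/j$ we have $(1-a)^j(1-j^2a^2)\le1-ja\le(1-a)^j$. Hence, for $3\le j\le J$,
\begin{equation}\label{eq:power}
0\le p_t^j-p_t(j)\le p_t^j\,j^2\sum_{s>t}a_s^2\le4J^2p_t/n .
\end{equation}

At least half of the components are used at most $2K$ times. One of these, say $i$, has $\sum_j(m_{ij}-1/j)^2\le2\theta^2$, and in particular $m_{i1}\le3$. The $N\times N$ matrix
\[
M_{kl}=n\sum_{t:\,i_t=i}a_t\,p_t^{\,k+l+1}\qquad(1\le k,l\le N)
\]
has rank at most $2K$, so it is singular. By~\eqref{eq:power}, its entries are within $\sqrt2\,\theta+12J^2/n$ of $1/(k+l+1)$.

The matrix with entries $1/(k+l+1)$ is a principal submatrix of the Hilbert matrix of order $r=N+1$. That Hilbert matrix is positive definite, and its inverse has the entries~\cite{choi}
\[
(-1)^{k+l}(k+l-1)\binom{r+k-1}{r-l}\binom{r+l-1}{r-k}\binom{k+l-2}{k-1}^2 .
\]
These are at most $2r\cdot4^{4r}$ in absolute value. So the least eigenvalue of the Hilbert matrix, and hence of its submatrix, is at least $e^{-C_1K}$ for a universal $C_1$. Since $M$ is singular,
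\[
N\bigl(\sqrt2\,\theta+12J^2/n\bigr)\ge e^{-C_1K}.
\]
For $K\le c\log n$ with $c$ small enough, this gives $\theta\ge e^{-CK}$. \qed

\section{Proof of Theorem~\ref{thm:rough}}\label{app:rough}
Let $r=\sqrt{\min\{\kappa-2,K\}}$ and $L'=\mu(2+r^2)\le L$. Write $x=(u,v)\in\R^n\times\R$, and let $\mathcal C$ be the convex cone $\{v\ge r\norm u\}$. Let $g_i$ be the positive multiple of $e_i-\mathbf 1/n$ that has norm $G$, where $e_i$ is the $i$th coordinate vector. Define
\[
f_i(x)=\frac\mu2\norm x^2+\frac{\mu(1+r^2)}2\operatorname{dist}(x,\mathcal C)^2+\ip{g_i}u,\qquad x_0=(0,G/\mu).
\]
Half the squared distance to a closed convex set is convex and $1$-smooth. So the $f_i$ are $\mu$-strongly convex and $L'$-smooth, and $x^*=0$.

For $v>0$, the middle term equals $\frac\mu2(r\norm u-v)_+^2$. It follows by induction that $v_t>0$ and
\begin{equation}\label{eq:cone}
v_t\ge(1-2\mu\gamma_t)v_{t-1}+\mu r\gamma_t\norm{u_{t-1}},\qquad
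u_t=(1-\gamma_t\lambda_t)u_{t-1}-\gamma_tg_{i_t},
\end{equation}
for some scalars $\lambda_t\in[\mu,L']$.

Since $\mu\gamma_t\le1/3$, we have $1-2\mu\gamma_t\ge e^{-4\mu\gamma_t}$. If $\mu\sum_t\gamma_t<1/3$, then $v_T\ge e^{-4/3}G/\mu$ and we are done. Otherwise, let $\mathcal I$ be the shortest final segment of iterations whose step sizes have sum $\tau\ge1/(3\mu)$. Then $\mu\tau\le2/3$, and~\eqref{eq:cone} gives
\begin{equation}\label{eq:S}
v_T\ge e^{-8/3}\mu rS,\qquad\text{where}\quad S=\sum_{t\in\mathcal I}\gamma_t\norm{u_{t-1}} .
\end{equation}

\emph{Large steps move $u$ away from zero.}
Let $\psi_t=\min\{\norm{u_t},G/L'\}$. We claim that
\[
\psi_t^2\ge\psi_{t-1}^2-5\gamma_tG\psi_{t-1}+\gamma_t^2G^2/4 .
\]
If $\psi_{t-1}\le\gamma_tG/2$, then $\norm{u_{t-1}}=\psi_{t-1}$ and $\psi_t\ge\gamma_tG/2$, which gives the claim. Otherwise, use $\psi_t\ge\psi_{t-1}-2\gamma_tG$. This gives $\psi_t^2\ge\psi_{t-1}^2-4\gamma_tG\psi_{t-1}$, and in this case $\gamma_t^2G^2/4\le\gamma_tG\psi_{t-1}$. Summing the claim over $\mathcal I$ yields
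\begin{equation}\label{eq:large}
G\sum_{t\in\mathcal I}\gamma_t^2\le20S+4\norm{u_T}/L' .
\end{equation}

\emph{Unused components make $u$ drift.}
Split $\mathcal I$ into at most $2K$ windows of at most $n/2$ consecutive iterations. For one window, let $h$, $Q$ and $S_W$ be the sums of $\gamma_t$, $\gamma_t^2$ and $\gamma_t\norm{u_{t-1}}$ over it. Choose $n/2$ indices that the window does not use, and let $z$ be their indicator vector, scaled to unit length. Then $\ip z{g_{i_t}}\le-g$ throughout the window, where $g=G/\sqrt{2n}$. Taking inner products with $z$ in~\eqref{eq:cone}, we get for $s<t$ in the window
\[
g\sum_{s\le j<t}\gamma_j\le\norm{u_{s-1}}+\norm{u_{t-1}}+L'S_W .
\]
Multiply by $\gamma_s\gamma_t$ and sum over $s<t$. Since $6\sum_{s<j<t}\gamma_s\gamma_j\gamma_t\ge h^3-3hQ$, we obtain $g(h^3-3hQ)\le6hS_W(1+L'h)$. Therefore
\[
\frac{gh^2}{1+L'h}\le6S_W+3GQ .
\]

Sum this over the windows. The Cauchy--Schwarz inequality, \eqref{eq:large} and~\eqref{eq:S} give
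\[
\frac{g\tau^2}{2K+L'\tau}\le66S+\frac{12\norm{u_T}}{L'}\lesssim\frac{\norm{x_T}}{\mu r}.
\]
Since $L'\tau\le2K$, we conclude that $\norm{x_T}^2\ge c\,r^2G^2/(\mu^2nK^2)$. The theorem follows from $r^2\ge\min\{\kappa,K\}/3$. \qed

\end{document}
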